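\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\be}{{\bar\eta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
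\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{On the generic monodromy group in the positive equicharacteristic $p$-curvature conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generic monodromy groups of smooth projective families of stratified bundles having a fibre with finite monodromy. They are exactly the linear algebraic groups with perfect identity component, and each occurs over $\bar\FF_p$ with finite monodromy on all closed fibres. If the fibres with finite monodromy are dense, the generic group is finite unless they involve arbitrarily large simple groups of Lie type in characteristic $p$.
\end{abstract}

\section*{Introduction}

The $p$-curvature conjecture of Grothendieck and Katz predicts that finiteness of the monodromy of a connection can be read off from its reductions modulo primes. Andr\'e \cite{An} proved a version in equal characteristic $0$, in which the reductions are replaced by the closed fibres of a family. Esnault and Langer \cite{EL} studied the analogue over an algebraically closed field $k$ of characteristic $p>0$.

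Let $X\to S$ be a smooth projective morphism of $k$-varieties with geometrically connected fibres, and let $\EE$ be a stratified bundle on $X$ relative to $S$. Write $\Gamma_s$ for its monodromy group on the fibre over $s\in S(k)$, and $G$ for its monodromy group on the geometric generic fibre. The problem is to understand $G$ when the $\Gamma_s$ are finite.

\medskip

Suppose that $\Gamma_s$ is finite of order prime to $p$ for a dense set of $s$. By \cite[Theorem~7.2]{EL}, $\EE$ becomes a sum of stratified line bundles on an \'etale cover of the geometric generic fibre, and $G$ is finite if this set is open and $k\ne\bar\FF_p$. Battiston \cite{Ba} showed that it suffices to bound the power of $p$ dividing $|\Gamma_s|$. She also showed that no condition on the orders is needed if the set is open and $k$ is uncountable. R\"ossler \cite{Ro} proved the conjecture on Verschiebung divisible points to which \cite{EL} reduces the rank one case. Taken together, these results give the finiteness of $G$, for any $k$, when the $p$-part of $|\Gamma_s|$ is bounded on a dense set.

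On the other hand, an example of Laszlo \cite{Ls} shows that $G$ can be infinite while all the $\Gamma_s$ are finite \cite[Corollary~4.3]{EL}. This example and its variants \cite{Ya} have rank $2$ and are in characteristic $2$.

\medskip

This leads to {\bf question A}: with no condition on the orders of the $\Gamma_s$, which groups $G$ occur? We give a complete answer. Recall that a group is \emph{perfect} if it equals its commutator subgroup.
\begin{itemize}
\item[1)] \emph{If $\Gamma_s$ is finite for a single $s\in S(k)$, then the identity component $G^0$ is perfect} (Theorem~\ref{one}).
\item[2)] \emph{For every $p$, every linear algebraic group with perfect identity component occurs, for a family of curves over $\bar\FF_p$ in which all the $\Gamma_s$ are finite} (Theorem~\ref{realization}).
\end{itemize}
In particular, when $G^0$ is solvable, one fibre suffices to make $G$ finite. In 2) the group need not be connected, reductive, or defined over $\bar\FF_p$.

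For a dense set of fibres, 1) follows quickly from R\"ossler's theorem and from the finiteness of unipotent monodromy groups, due to dos Santos \cite{dS}. The passage to one fibre rests on a good reduction lemma.

The proof of 2) is an explicit construction. For connected $G$ it takes place on the curves
\[
(x^{q^2}-x)(y^{q^2}-y)=t.
\]
As in Laszlo's example, the bundles are periodic under Frobenius. We compute their monodromy by letting $t$ tend to $0$, in the spirit of Gieseker's work on degenerating curves \cite{Gi1}. On affine curves, where there is no condition at infinity, simply connected semisimple groups were realized as Galois groups of Frobenius modules by Maier \cite{Ma}.

\medskip

Next comes {\bf question B}: what is the exact condition on the $\Gamma_s$ for $G$ to be finite? We show that every simple adjoint quotient of $G^0$ forces the general finite $\Gamma_s$ to have a large composition factor of the same Lie type (Theorem~\ref{lie}). Hence \emph{$G$ is finite if and only if, on some dense set, the $\Gamma_s$ are finite and their composition factors of Lie type in characteristic $p$ have bounded order} (Corollary~\ref{criterion}). For instance, finite solvable $\Gamma_s$ suffice. Here a theorem of Larsen and Pink \cite{LP} takes over the role of Jordan's theorem in \cite{An} and of the Brauer--Feit theorem in \cite{EL}.

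\medskip

Finally, {\bf question C} concerns bundles without stratification. Over $\bar\FF_p$, which bundles are trivialized by Galois \'etale covers of order prime to $p$ on all fibres over a dense open set? A supersingular elliptic curve gives such a bundle which is not \'etale trivializable generically \cite[Remarks~5.4]{EL}. Using a theorem of Ambrosi \cite{Am}, we prove that all examples come from abelian varieties of $p$-rank $0$ (Theorem~\ref{bundles}).

\section{Preliminaries on families of stratified bundles}

Throughout, $k$ is algebraically closed of characteristic $p>0$, varieties are integral, and algebraic groups are smooth. The morphism $X\to S$ is smooth and projective with geometrically connected fibres. We put $K=k(S)$ and $\be=\Spec\bar K$. A \emph{generic base change} replaces $S$ by a variety which is dominant and generically finite over it. Dense sets of closed points have dense preimages under such a base change.

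Let $X^{(i)}$ be the $i$-th Frobenius twist of $X$ over $S$, and let $F$ denote relative Frobenius. A \emph{relative stratified bundle} $\EE$ consists of bundles $E_i$ on $X^{(i)}$ and isomorphisms $F^*E_{i+1}\simeq E_i$. It is enough to give the $E_i$ for $i$ divisible by a fixed $d$, with isomorphisms $F^{d*}E_{i+d}\simeq E_i$.

On a smooth projective variety over an algebraically closed field, stratified bundles form a Tannakian category with unit $\II$. The \emph{monodromy group} of $\EE$ is the group of the subcategory $\langle\EE\rangle$ generated by $\EE$. It is smooth \cite[Corollary~12]{dS}. It is finite if and only if $\EE$ is trivialized by a finite \'etale cover \cite[Lemma~1.1]{EL}, and we then call $\EE$ \emph{finite}. We use three standard facts in this setting.

\begin{itemize}
\item[(F1)] If all the $E_i$ are trivial, then $\EE$ is trivial \cite[Proposition~1.7]{Gi2}.
\item[(F2)] Pull-back along a Galois \'etale cover $\pi$ replaces the monodromy group $G$ by a normal subgroup of finite index. For the cover defined by $G/G^0$, this subgroup is $G^0$. Indeed, stratified bundles on the cover are the modules over the algebra $\pi_*\II$. So their Tannaka group is the kernel of the map from the Tannaka group of the base to the Galois group.
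\item[(F3)] Classes $e_i\in H^1(X^{(i)},\sO)$ with $F^*e_{i+1}=e_i$ are all killed by one finite \'etale cover. Indeed, viewed on $X$, they lie in the part of $H^1(X,\sO)$ on which Frobenius is bijective, and this part is spanned by $H^1_{\text{\'et}}(X,\FF_p)$.
\end{itemize}

\begin{Lemma}\label{spread}
Let $\WW$ be a relative stratified bundle and let $\WW'\subset\WW_\be$ be a subobject.
\begin{itemize}
\item[1)] After a generic base change, $\WW'$ extends to a relative stratified subbundle of $\WW$, with locally free quotient.
\item[2)] Suppose that $\WW'$ is defined over a finite extension $K'$ of $K$. Let $R$ be a discrete valuation ring with a morphism $\Spec R\to S$ whose generic point factors through $\Spec K'$. Then $\WW'$ extends in the same way over $R$.
\end{itemize}
Consequently, in both situations, an object of $\langle\EE_\be\rangle$ extends to a relative stratified bundle whose fibre at each geometric point $s$ lies in $\langle\EE_s\rangle$.
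\end{Lemma}

\begin{proof}
1) Spread out $W'_0$ to a subbundle of $W_0=F^{i*}W_i$. Its two pull-backs to $X\times_{X^{(i)}}X$ are subbundles of one bundle, and they agree over $\be$. This scheme is flat over $S$, so they agree everywhere. By faithfully flat descent, $W'_0$ comes from a subbundle of $W_i$, for every $i$.

2) Let $Q_i$ be the unique $R$-flat quotient of $W_i$ on $X^{(i)}_R$ extending $W_i/W'_i$. Since $F$ is flat, $F^*Q_{i+1}=Q_i$. On the geometric special fibre, the $Q_i$ form a Frobenius divided sequence of coherent sheaves, and such sheaves are locally free \cite{Gi2,dS}. By flatness over $R$, the $Q_i$ are locally free.

The last assertion follows because every object of $\langle\EE_\be\rangle$ is a subquotient of a sum of tensor products of $\EE_\be$ and its dual.
\end{proof}

\begin{Lemma}\label{line}
Let $\WW$ be a relative stratified bundle. Suppose that, for a dense set of $s\in S(k)$, $\WW_s$ is finite and has a subobject of rank one. Then $\WW_\be$ has a subobject of rank one.
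\end{Lemma}

\begin{proof}
We may assume that $X\to S$ has a section. Let $\Lambda_i$ be the set of classes of numerically trivial line bundles $L$ on $X^{(i)}_\be$ with $\Hom(L,W_{i,\be})\ne0$. The same condition defines a closed subset of $\Pic^\tau(X^{(i)}/S)$, which is of finite type over $S$ \cite{Kl}. The image of this subset in $S$ is constructible and dense, so $\Lambda_i$ is not empty.

Some $W_{i,s}$ is \'etale trivializable, hence slope semistable of degree $0$. By openness of semistability, so is $W_{i,\be}$. Each $L\in\Lambda_i$ is then the double dual of a Jordan--H\"older factor of $W_{i,\be}$. Thus $\Lambda_i$ is finite.

Now $F^*$ maps $\Lambda_{i+1}$ to $\Lambda_i$. An element of the non-empty set $\varprojlim\Lambda_i$ gives a stratified line bundle $\LL$. The spaces $\Hom(L_i,W_{i,\be})$ form a decreasing chain of non-zero finite-dimensional spaces. Their intersection $\Hom(\LL,\WW_\be)$ is therefore non-zero.
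\end{proof}

\section{Examples with prescribed monodromy group}

\begin{Theorem}\label{realization}
Let $G$ be a linear algebraic group over an algebraically closed field $\Omega$ of characteristic $p$, and assume that $G^0$ is perfect. Then there exist an $\bar\FF_p$-variety $S$, a smooth projective family of connected curves $X\to S$, and a relative stratified bundle $\EE$ on it, such that:
\begin{itemize}
\item[1)] $\EE_s$ is finite for every $s\in S(\bar\FF_p)$;
\item[2)] the monodromy group of $\EE_\be$ is isomorphic to $G$ over a common extension of $\bar K$ and $\Omega$.
\end{itemize}
\end{Theorem}

We enlarge $\Omega$ so that it contains an element $\theta$ transcendental over $\FF_p$, and we fix an embedding $G\subset\GL_r$.

Choose a maximal torus $T$ of $G^0$ and a Borel subgroup $B^+\supset T$. Let $B^-\supset T$ be the Borel subgroup opposite to $B^+$ modulo the unipotent radical of $G^0$. Let $U^\pm$ be the unipotent radical of $B^\pm$. Both $U^+$ and $U^-$ contain the unipotent radical of $G^0$, and the quotient of $G^0$ by this radical is semisimple. So $U^+$ and $U^-$ generate $G^0$.

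The normalizer of the pair $(B^+,T)$ meets every component of $G$. Moreover, every algebraic group over $\Omega$ has a finite subgroup meeting all its components (Borel--Serre; see \cite[Theorem~1.1]{Br}). Hence there is a finite subgroup $\Phi\subset G$ which normalizes $U^+$ and $U^-$ and satisfies $G=G^0\Phi$.

\begin{Lemma}\label{generate}
There are finite subgroups $P^\pm\subset U^\pm(\Omega)$ such that the commutators $u^{-1}v^{-1}uv$, with $u\in P^+$ and $v\in P^-$, generate a dense subgroup of $G^0$.
\end{Lemma}

\begin{proof}
These commutators generate a normal subgroup of finite index in $\langle P^+,P^-\rangle$. So it suffices to make the latter group dense. Choose $P^\pm$ so that its closure $N$ has maximal dimension.

Finitely generated unipotent groups are finite in characteristic $p$. So we may enlarge $P^\pm$ by any element of $U^\pm$, and this does not change $N^0$. Hence $N^0$ is normal in $G^0$, and the images of any $u\in U^+$ and $v\in U^-$ generate a finite subgroup of $G^0/N^0$.

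If $G^0/N^0\neq1$, then this perfect group has a non-trivial semisimple quotient. That quotient receives a homomorphism with finite kernel from $\SL_2$, mapping the two root subgroups into the images of $U^+$ and $U^-$. But
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\ \theta&1\end{smallmatrix}\right)$
has trace $2+\theta$, so it has infinite order. This is a contradiction.
\end{proof}

\begin{Lemma}\label{interpolate}
Let a finite group $\Phi$ act freely on an affine curve $Z$ over $\Omega$, and by automorphisms on a connected unipotent group $U$. Let $O\subset Z(\Omega)$ be finite and $\Phi$-stable. Then every equivariant map $O\to U$ extends to an equivariant morphism $Z\to U$.
\end{Lemma}

\begin{proof}
We use induction on $\dim U$. If $U\ne1$, choose a non-trivial connected $\Phi$-stable central subgroup $V$ killed by $p$. It is isomorphic to a power of $\GG_a$.

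We claim that $H^1(\Phi,V(Z))=0$. It suffices to prove this for a Sylow $p$-subgroup $\Phi_p$. The powers of the augmentation ideal of $\FF_p[\Phi_p]$ give a finite filtration of $V$ by closed connected subgroups. Its quotients are powers of $\GG_a$ with trivial action. As $Z$ is affine, $V(Z)$ is then an iterated extension of copies of $\sO(Z)$. Finally $H^1(\Phi_p,\sO(Z))=0$, because the action is free.

By induction we have an equivariant extension $Z\to U/V$. It lifts to $U$ since $Z$ is affine, and by the claim it has an equivariant lift. We correct the values of this lift on $O$ by a map $z\mapsto\sum_{\gamma}\gamma\psi(\gamma^{-1}z)$. Here $\psi:Z\to V$ takes the required values at one point of each orbit in $O$ and vanishes at the other points of $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
\emph{Step 1: the curves.}
Let $\bar Z$ be a smooth projective connected curve over $\bar\FF_p$ with a free action of $\Phi$ \cite[Proposition~15]{Se1}. Choose a finite separable $\Phi$-invariant map $\varphi:\bar Z\to\PP^1$, and put $Z=\varphi^{-1}(\mathbb A^1)$.

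Choose points $x_u$ ($u\in P^+$) and $y_v$ ($v\in P^-$) of $Z(\bar\FF_p)$, lying in distinct $\Phi$-orbits and in reduced fibres of $\varphi$. Lemma~\ref{interpolate} gives morphisms $\Psi_\pm:Z_\Omega\to G^0$ with
\begin{equation}\label{psi}
\Psi_\pm(\gamma z)=\gamma\Psi_\pm(z)\gamma^{-1}\quad(\gamma\in\Phi),\qquad
\Psi_+(x_u)=u,\qquad \Psi_-(y_v)=v.
\end{equation}
Let $c\ge1$ bound the pole orders, along $\bar Z\setminus Z$, of the entries of $\Psi_\pm$ and $\Psi_\pm^{-1}$.

Take a finite field $\FF_q$, $q=p^d$, over which $\bar Z$, the action of $\Phi$, the map $\varphi$ and its Galois closure are defined. We also require that all points in the fibres of $\varphi$ through the $x_u$ and $y_v$ be $\FF_q$-rational. Let $C$ be the set of $\alpha\in\FF_{q^2}$ such that $\varphi^{-1}(\alpha)$ is reduced and consists of $\FF_{q^2}$-points. By the Weil bound for the Galois closure, $|C|/q^2$ stays bounded away from $0$ as $\FF_q$ is enlarged. So we may assume that
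\begin{equation}\label{large}
|C|\ge 2cq.
\end{equation}

Put $h=\prod_{\alpha\in C}(\varphi-\alpha)$. This function is $\Phi$-invariant and defined over $\FF_q$. Its zeros are simple and $\FF_{q^2}$-rational, and they include the $x_u$ and $y_v$. It has a pole of order at least $|C|$ at each point of $\bar Z\setminus Z$. We write $\Fr$ for the $q$-Frobenius endomorphism of $\bar Z$ over $\FF_q$, and for its base changes.

Let $R_0\subset\Omega$ be a smooth $\bar\FF_p$-algebra over which $\Psi_\pm$, $\Psi_\pm^{-1}$ and the elements of $\Phi$ are defined. The group $G$ is the closure of $\langle P^+,P^-,\Phi\rangle$, so we may replace $\Omega$ by the algebraic closure of the fraction field of $R_0$. Let $S\subset\Spec R_0[t]$ be the open set where $t$ is neither $0$ nor a product of two finite critical values of $h$. Then $\bar K=\overline{\Omega(t)}$.

Let $Y\subset\bar Z\times\bar Z\times S$ be the family of divisors
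\[
h(x)h(y)=t,
\]
with denominators cleared. At each point of $Y$, the map $h$ is \'etale at $x$ or at $y$. So $Y\to S$ is smooth. Its fibres are ample divisors, hence connected. The group $\Phi$ acts diagonally and freely on $Y$, and we put $X=Y/\Phi$. The twist $Y^{(dn)}$ has equation $h(x)h(y)=t^{q^n}$, and the relative Frobenius $F^d$ is induced by $\Fr\times\Fr$.

\medskip
\emph{Step 2: the stratified bundle.}
The open sets $Y_+=\{y\in Z\}$ and $Y_-=\{x\in Z\}$ cover $Y$. Let $Y^\circ$ be their intersection. For integers $a,b\ge0$, let $E(a,b)$ be the bundle on $Y$ extending $\sO^r_{Y^\circ}$ which has as a basis the columns of
\[
\Psi_+(\Fr^a x)\ \text{ on } Y_+,\qquad \Psi_-(\Fr^b y)\ \text{ on } Y_-.
\]
We use the same formulas on every $Y^{(dn)}$, without twisting the coefficients of $\Psi_\pm$. Then $F^{d*}E(a,b)=E(a+1,b+1)$.

We claim that multiplication by
\[
g=\Psi_-(y)\,\Psi_-(\Fr^2y)^{-1}
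\]
is an isomorphism $E(1,2)\to E(1,0)$ on each $Y^{(dn)}$. On $Y_-$ it maps the first basis to the second. On $Y_+$ we must show that the matrices
\begin{equation}\label{conj}
\Psi_+(\Fr x)^{-1}\,g^{\pm1}\,\Psi_+(\Fr x)
\end{equation}
are regular. By normality, it suffices to check this at the points $(x_0,y_0)$ of the geometric generic fibre with $x_0\notin Z$.

At such a point, $y_0$ is a simple zero of $h$. So the first projection is \'etale there, and $h(y)$ vanishes to order at least $|C|$. Since $\Fr^2y_0=y_0$, both $\Psi_-(y)$ and $\Psi_-(\Fr^2y)$ are congruent to $\Psi_-(y_0)$ modulo $h(y)$. Hence $g^{\pm1}-1$ vanishes to order at least $|C|$. The matrices $\Psi_+(\Fr x)^{\pm1}$ have poles of order at most $cq$. So \eqref{conj} is regular by \eqref{large}, which proves the claim.

Symmetrically, $E(2,1)\simeq E(0,1)$. We obtain a relative stratified bundle on $Y/S$ by putting
\[
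E_{dn}=E(0,1)\ \text{ for $n$ even},\qquad E_{dn}=E(1,0)\ \text{ for $n$ odd}.
\]
By \eqref{psi}, the action $(\gamma e)(z)=\gamma\cdot e(\gamma^{-1}z)$ on sections of $\sO^r_{Y^\circ}$ preserves these bundles and commutes with the isomorphisms. So they descend to a relative stratified bundle $\EE$ on $X/S$.

\medskip
\emph{Step 3: the closed fibres.}
At $s\in S(\bar\FF_p)$, the value of $t$ and the coefficients of $\Psi_\pm$ lie in some $\FF_{q^{2e}}$. View the bundles $E_{i,s}$ on $Y_s$ through the isomorphisms of schemes $Y_s^{(i)}\simeq Y_s$. Then they form a sequence of period $2de$, and each of them is fixed by a power of absolute Frobenius. By \cite{LSt}, such a bundle is \'etale trivializable. So one finite \'etale cover trivializes all the $E_{i,s}$, and $\EE_s$ is finite by (F1).

\medskip
\emph{Step 4: the generic fibre.}
All the matrices used in Step 2 take values in $G$. So the construction applies to every representation of $G_{\bar K}$ and defines an exact tensor functor, compatible with the fibre functor at a point of $Y^\circ_\be$. Thus the monodromy group of $\EE_\be$ is a subgroup of $G_{\bar K}$. It surjects onto $G/G^0$, because $Y_\be$ is connected. It remains to show that the monodromy group $M\subset G^0_{\bar K}$ on $Y_\be$ is all of $G^0_{\bar K}$.

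Suppose that it is not. By Chevalley's theorem, there is a representation $W$ of $G^0$ over $\Omega$ such that $W_{\bar K}$ contains a line stable under $M$ but not under $G^0$. Replace $W$ by $W/W^{G^0}$. Since $G^0$ has no non-trivial homomorphism to $\GG_m$ or $\GG_a$, the new $W$ has no $G^0$-stable line, while $W_{\bar K}$ still has an $M$-stable line. This line gives a stratified line subbundle. In particular, we get a line subbundle $L$ of degree $0$ in the bundle $W(0,1)$ on $Y_\be$, defined like $E(0,1)$.

Let $L$ be defined over a finite extension $K'$ of $\Omega(t)$, and let $R\subset K'$ be a discrete valuation ring dominating $\Omega[t]_{(t)}$. Its residue field is $\Omega$. The equation of $Y$ defines a flat projective curve $\sY$ over $R$. Its special fibre is reduced, with components
\[
\bar Z\times\{\xi\}\subset\sY_+,\qquad \{\xi\}\times\bar Z\subset\sY_-\qquad (h(\xi)=0).
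\]
The generic fibre is smooth, so $\sY$ is normal. The formulas of Step 2 extend $W(0,1)$ to $\sY$, with given trivializations on $\sY_+$ and $\sY_-$.

Let $\sY'$ be the normalization of the closure of the section $L$ in the bundle of lines of $W(0,1)$. On $\sY'$, $L$ extends to a line subbundle. Each component of the special fibre of $\sY'$ maps into $\sY_+$ or $\sY_-$. On such a component $L$ is thus a subbundle of a trivial bundle, and has degree at most $0$. These degrees, counted with multiplicities, add up to $0$. So they all vanish, and on each component $L$ is constant in the given trivialization.

A component contracted in $\sY$ would therefore be contracted in the bundle of lines, which is impossible. So $\sY'\to\sY$ is finite and birational, hence an isomorphism.

For zeros $x,y$ of $h$, let $\ell(x,y)\subset W$ be the fibre of $L$ at the point $(x,y)$ of the special fibre, read in the trivialization on $\sY^\circ$. We have shown that $\Psi_+(x)^{-1}\ell(x,y)$ does not depend on $x$, and that $\Psi_-(\Fr y)^{-1}\ell(x,y)$ does not depend on $y$. Put $\ell=\ell(x_1,y_1)$. Then \eqref{psi} gives
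\[
uv\,\ell=u\,\ell(x_1,y_v)=\ell(x_u,y_v)=v\,\ell(x_u,y_1)=vu\,\ell
\]
for all $u\in P^+$ and $v\in P^-$. By Lemma~\ref{generate}, $\ell$ is stable under $G^0$. This contradiction finishes the proof.
\end{proof}

\begin{Remarks}
1) If $G$ is connected, one can take $\Phi=1$, $\bar Z=\PP^1$ and $h(x)=x^{q^2}-x$.

2) After base change from $\bar\FF_p$ to any $k$, the finite fibres are still dense, and Step 4 applies with a larger $\Omega$. So for dense sets of fibres the same groups occur over every $k$.
\end{Remarks}

\section{Families with one finite fibre}

Let $K$ be finitely generated over $k$, and put $K_i=K^{1/p^i}$. For an abelian variety $A$ over $K$ we identify $A^{(i)}(K)$ with $A(K_i)$. Verschiebung then becomes multiplication by $p$; in particular $p^iA(K_i)\subset A(K)$. Let $\tau:B_K\to A$ be the $K/k$-trace. The kernel of $\tau$ is finite, and $A(K)/\tau(B(k))$ is finitely generated by the Lang--N\'eron theorem.

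\begin{Theorem}[{R\"ossler \cite[Theorem~1.4]{Ro}}]\label{rossler}
If $x_i\in A(K_i)$ satisfy $px_{i+1}=x_i$ for all $i\ge0$, then the image of $x_0$ in $A(K)/\tau(B(k))$ is torsion of order prime to $p$.
\end{Theorem}

In the next two statements, $R=\kappa[[t]]$ is a $k$-algebra with $\kappa$ algebraically closed, and $\mathcal K$ is its fraction field. The normalization of $R$ in a finite extension of $\mathcal K$ has the same form.

\begin{Proposition}\label{rankone}
Let $\LL$ be a stratified line bundle on a smooth projective geometrically connected variety $Y$ over $K$. Suppose that, for some $k$-embedding $K\subset\mathcal K$, the variety $Y$ has a smooth projective model $Y_R$ to which $\LL$ extends with finite special fibre. Then $\LL_{\bar K}$ is finite.
\end{Proposition}

\begin{proof}
After finite extensions of $K$ and $R$, we may assume that $Y$ has a rational point and that the abelian variety $A=(\Pic^0_{Y_{\bar K}})_{\rm red}$ is defined over $K$. Identify the scheme $Y^{(i)}$ with $Y\otimes_KK_i$. Then $L_i$ gives a class $x_i\in\Pic(Y_{K_i})$, and $px_{i+1}=x_i$.

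The N\'eron--Severi group is finitely generated, so the $x_i$ map to its finite torsion subgroup. Replacing $\LL$ by a power, we may assume that $x_i\in A(K_i)$ for all $i$, and that $\LL$ is trivial on $Y_\kappa$. Extension of line bundles over $R^{1/p^i}$ defines compatible specialization maps ${\rm sp}:\Pic(Y_{K_i})\to\Pic(Y_\kappa)$, and ${\rm sp}(x_i)=0$.

Apply Theorem~\ref{rossler} over $K_i$. It gives an integer $m_i$ prime to $p$ such that $m_ix_i$ lies in a divisible subgroup of $A(K_i)$. Such a subgroup is contained in $p^iA(K_i)\subset A(K)$, hence in $\tau(B(k))$ by Lang--N\'eron. So $m_ix_i=\tau(b_i)$ with $b_i\in B(k)$.

The line bundle defining $\tau$ extends to the regular scheme $B_R\times_RY_R$. Thus $\tau$ extends to a homomorphism $B_R\to\Pic_{Y_R/R}$, whose special fibre $\tau_\kappa$ kills every $b_i$.

Let $\ell\ne p$ be a prime. The kernel of $\Pic(Y_R)\to\Pic(Y_\kappa)$ has a separated filtration whose quotients are killed by $p$, so it has no $\ell$-torsion. Hence the $\ell$-primary torsion of $\ker\tau_\kappa$ is finite. So $\ker\tau_\kappa$ is finite, say killed by $N$.

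Therefore $Nm_ix_i=0$. The order of $Nx_i$ is thus prime to $p$, and so it equals the order of $p^iNx_i=Nx_0$. One integer then kills all the $x_i$, and we conclude by (F1).
\end{proof}

\begin{Lemma}\label{good}
Let $X_R\to\Spec R$ be smooth and projective with geometrically connected fibres, and let $\pi:Y\to X_{\mathcal K}$ be finite \'etale. Suppose that $\pi_*\II$ extends to a relative stratified bundle $\WW$ on $X_R$ with finite special fibre. Then, after a finite extension of $R$, $Y$ extends to a finite \'etale cover of $X_R$.
\end{Lemma}

\begin{proof}
Recall that finite \'etale covers of $X_\kappa$ lift uniquely to $X_R$. We first show that, for every $n$, $\WW$ modulo $t^n$ becomes trivial on some connected Galois \'etale cover $X_n\to X_R$. For $n=1$ this is the assumption.

Suppose that $\WW$ has been trivialized modulo $t^n$. Modulo $t^{n+1}$, $W_i$ is a deformation of the trivial bundle, given by a matrix $e_i$ of classes in $H^1(X_\kappa^{(i)},\sO)$, and $F^*e_{i+1}=e_i$. By (F3), all the $W_i$ become free modulo $t^{n+1}$ on a further cover. The isomorphisms $F^*W_{i+1}\simeq W_i$ are then matrices over $R/t^{n+1}$. Changing the bases successively makes them the identity, which completes the induction.

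Choose a section $x$ of $X_R$. Arrange the $X_n$ in a tower, with compatible lifts of $x$. Evaluation identifies $H^0(X_n,W_0/t^n)$ with $x^*W_0/t^n$. The Galois actions therefore give a continuous representation
\[
\rho:\pi_1(X_R,x)\to\GL(x^*W_0).
\]
For some $c$, $t^c$ times the multiplication of $\pi_*\sO_Y$ extends to a map $W_0\otimes W_0\to W_0$. This map commutes with the Galois actions. So $\rho$ acts by automorphisms of the finite \'etale $\mathcal K$-algebra $x^*W_0\otimes\mathcal K$, and its image is finite.

Let $X'\to X_R$ be the cover defined by $\ker\rho$. By Galois descent, $W_0$ has compatible trivializations modulo all $t^n$ on $X'$. By the theorem on formal functions, $W_0$ is trivial on $X'$. Hence the pull-back of $Y$ to $X'_{\bar{\mathcal K}}$ has $\deg\pi$ connected components, that is, it splits. Each component of $Y_{\bar{\mathcal K}}$ is thus the geometric generic fibre of a quotient of $X'$.
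\end{proof}

\begin{Theorem}\label{one}
Let $\EE$ be a relative stratified bundle on $X/S$, and let $G$ be the monodromy group of $\EE_\be$. If $\EE_s$ is finite for one point $s\in S(k)$, then $G^0$ is perfect. In particular, if $G^0$ is solvable, then $G$ is finite.
\end{Theorem}

\begin{proof}
We may assume that $\dim S>0$. Let $\pi:Y\to X_\be$ be the cover defined by $G/G^0$. By (F2), $\pi^*\EE_\be$ has monodromy group $G^0$. If $G^0$ is not perfect, it has a quotient $\GG_a$ or $\GG_m$.

A quotient $\GG_a$ gives an extension of $\II$ by $\II$ on $Y$ with infinite monodromy. This is impossible by (F3) and (F1).

A quotient $\GG_m$ gives a stratified line bundle $\LL\in\langle\pi^*\EE_\be\rangle$ with infinite monodromy. Note that $\pi_*\II\in\langle\EE_\be\rangle$. Let $K'$ be a finite extension of $K$ over which $Y$ is defined, as well as presentations of $\pi_*\II$ and $\LL$ as subquotients of tensor constructions. Choose a discrete valuation ring of $K'$ dominating $\sO_{S,s}$, and embed its completion in a ring $R=\kappa[[t]]$ as above.

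The special fibre of $\EE_R$ is $\EE_s\otimes\kappa$, which is finite. By Lemma~\ref{spread}~2), $\pi_*\II$ extends over $R$ with finite special fibre. By Lemma~\ref{good}, after enlarging $R$, $Y$ extends to an \'etale cover $Y_R$ of $X_R$. By Lemma~\ref{spread}~2) again, $\LL$ extends to $Y_R$ with finite special fibre. This contradicts Proposition~\ref{rankone}.
\end{proof}

\section{Families with a dense set of finite fibres}

Let $H$ be a simple algebraic group of adjoint type over $k$. A \emph{Frobenius map} of $H$ is an endomorphism $\phi$, some power of which is a standard Frobenius. We write $(H^\phi)'$ for the commutator subgroup of the finite group $H^\phi$. Apart from finitely many small cases, it is a simple group of Lie type in characteristic $p$. Its index in $H^\phi$ is bounded in terms of $H$.

\begin{Theorem}[{Larsen--Pink \cite[Theorem~0.5]{LP}}]\label{LP}
There is a finite-dimensional representation $V_H$ of $H$ with the following property. Let $\Gamma\subset H(k)$ be a finite subgroup such that every $\Gamma$-stable subspace of $V_H$ is $H$-stable. Then there is a Frobenius map $\phi$ such that $(H^\phi)'$ is simple and $(H^\phi)'\subset\Gamma\subset H^\phi$.
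\end{Theorem}

We keep the notation $\EE$, $G$ and $\Gamma_s$. Let $\Sigma\subset S(k)$ be the set of points at which $\Gamma_s$ is finite.

\begin{Theorem}\label{lie}
Suppose that $G^0$ surjects onto $H_{\bar K}$, and let $n$ be an integer. Then there is a dense open $U\subset S$ such that, for every $s\in\Sigma\cap U$, the group $\Gamma_s$ has a composition factor of order greater than $n$ which is isomorphic to $(H^\phi)'$ for some Frobenius map $\phi$.
\end{Theorem}

\begin{proof}
Generic base changes are harmless. We spread out the cover defined by $G/G^0$ and pull back to it. By (F2), this replaces each $\Gamma_s$ by a normal subgroup of finite index. So we may assume that $G$ is connected, and that $X\to S$ has a section $x$, which we use for all fibre functors.

Let $V$ be a faithful representation of $H$ over $k$. By Lemma~\ref{spread}, the object of $\langle\EE_\be\rangle$ given by $V_{\bar K}$ extends to a relative stratified bundle $\VV$ with $x^*V_0=V\otimes\sO_S$. This gives homomorphisms $\Gamma_s\to\GL(V)$, whose images we denote by $\Delta_s$.

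Let $T'$ be an $H$-stable subspace of a tensor construction on $V$. After a generic base change, it extends to a stratified subbundle of the same construction on $\VV$, with restriction $T'\otimes\sO_S$ along $x$. So $T'$ is stable under $\Delta_s$. Taking for $T'$ a subspace whose stabilizer is $H$, we get $\Delta_s\subset H(k)$.

Every representation $W$ of $H$ is a quotient of two such subspaces. So, after a generic base change depending on $W$, there is a relative stratified bundle whose fibres at $\be$ and at $s$ correspond to the actions of $G$ on $W_{\bar K}$ and of $\Delta_s$ on $W$.

The representation $W/W^H$ has no $H$-stable line, even over $\bar K$. By Lemma~\ref{line}, the points $s\in\Sigma$ at which it has a $\Delta_s$-stable line are not dense. We have proved:
\begin{itemize}
\item[$(*)$] For each $W$, and for all $s\in\Sigma$ outside a proper closed subset depending on $W$, every $\Delta_s$-stable line in $W$ is $H$-stable.
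\end{itemize}

Apply $(*)$ to the exterior powers of $V_H$. For general $s\in\Sigma$, Theorem~\ref{LP} then gives $(H^\phi)'\subset\Delta_s\subset H^\phi$ with $(H^\phi)'$ simple. This is a composition factor of $\Gamma_s$, and its index in $\Delta_s$ is bounded.

It remains to show that, for any given $m$, we have $|\Delta_s|>m$ for general $s\in\Sigma$. Choose $v\in V$ spanning a line which is not $H$-stable. If $|\Delta_s|\le m$, then
\[
\Big(\prod_{\delta\in\Delta_s}\delta v\Big)^{m!/|\Delta_s|}\in{\rm Sym}^{m!}V
\]
is a non-zero $\Delta_s$-invariant vector. Its line is not $H$-stable, since otherwise the connected group $H$ would fix the line of each linear factor. So $(*)$ for $W={\rm Sym}^{m!}V$ finishes the proof.
\end{proof}

\begin{Corollary}\label{criterion}
For any $k$, the following are equivalent.
\begin{itemize}
\item[1)] $G$ is finite.
\item[2)] The $\Gamma_s$ are finite and isomorphic to $G$ for all $s$ in a dense open subset of $S$.
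\item[3)] There are an integer $n$ and a dense set of $s\in S(k)$ for which $\Gamma_s$ is finite and has no composition factor of Lie type in characteristic $p$ of order greater than $n$.
\end{itemize}
\end{Corollary}

\begin{proof}
Assume 1). After a generic base change, the $G$-cover trivializing $\EE_\be$ extends to a $G$-cover of $X$ with geometrically connected fibres. Lemma~\ref{spread}, applied to the graph of a trivialization, shows that $\EE$ is trivial on this cover after shrinking $S$. So $\EE$ is given by a homomorphism $G\to\GL_r(\sO(S))$. This homomorphism is injective at the generic point, hence on a dense open set. This gives 2).

Clearly 2) implies 3).

Assume 3). By Theorem~\ref{one}, $G^0$ is perfect. If $G^0\neq1$, it therefore has a simple adjoint quotient. This contradicts Theorem~\ref{lie}.
\end{proof}

By Theorem~\ref{realization}, every type $H$ occurs in Theorem~\ref{lie}, in every characteristic.

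\section{\'Etale trivializable bundles over $\bar\FF_p$}

We use the following theorem of Ambrosi \cite[Theorem~1.3.1.1(2)]{Am}. Let $K_0$ be a finitely generated field of characteristic $p$, and let $A$ be a simple abelian variety over $K_0$ of positive $p$-rank. Then every infinitely $p$-divisible element of $A(K_0^{\rm perf})$ is torsion.

The next proposition is an analogue, at the prime $p$, of a result of Pink on the orders of the reductions of a point \cite{Pi}. The weight argument in its proof goes back to Serre \cite{Se2}.

\begin{Proposition}\label{order}
Let $S_0$ be an integral scheme of finite type over $\FF_p$, with function field $K_0$. Let $\sA\to S_0$ be an abelian scheme with generic fibre $A$, and let $x\in\sA(S_0)$. Suppose that $x(s)$ has order prime to $p$ for every closed point $s$. Then a positive multiple of $x$ lies in an abelian subvariety of $A_{\bar K_0}$ of $p$-rank $0$.
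\end{Proposition}

\begin{proof}
We may assume that $S_0$ is normal of positive dimension and that the $p$-rank of the fibres is constant. Let $\sT$ be the set of sequences $(x_i)$ in $A(\bar K_0)$ with $x_0=x$ and $px_{i+1}=x_i$. It is a torsor under $T=\varprojlim A[p^i](\bar K_0)$.

Since the $p$-rank is constant, $\sA[p^i]$ is an extension of a finite \'etale group scheme by a radicial one \cite[II, 4.8]{Me}. So the Galois group acts on $\sT$ through $\pi_1(S_0)$, by affine transformations. Let $\Pi$ be its image, a compact $p$-adic Lie group.

Each $x(s)$ has compatible $p$-power roots in the group that it generates. Hence every Frobenius element has a fixed point in $\sT$. By Chebotarev's theorem and compactness, so does every element of $\Pi$. In particular, $\Pi$ contains no non-trivial translation.

Take a fixed point of one Frobenius element $g$ as origin, and put $V=T\otimes\mathbb Q_p$. Then ${\rm Lie}\,\Pi\subset\End(V)\oplus V$ is stable under $g$ and meets $V$ trivially. The eigenvalues of $g$ on $V$ are Weil numbers of weight $1$, and those on $\End(V)$ have weight $0$. So ${\rm Lie}\,\Pi$ is the sum of its intersections with the two summands, and therefore lies in $\End(V)$.

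Thus an open subgroup of $\Pi$ fixes the origin. This means that $x$ is infinitely $p$-divisible in $A(K_1^{\rm perf})$, for some finite extension $K_1$ of $K_0$. Decompose $A_{K_1}$ into simple factors up to isogeny. By Ambrosi's theorem, the components of $x$ in the factors of positive $p$-rank are torsion.
\end{proof}

\begin{Theorem}\label{bundles}
Let $k=\bar\FF_p$ and let $E$ be a vector bundle on $X$. The following are equivalent.
\begin{itemize}
\item[1)] For every closed point $s$ of some dense open subset of $S$, $E_s$ is trivialized by a Galois \'etale cover of order prime to $p$.
\item[2)] There is a Galois \'etale cover $Y\to X_\be$ of order prime to $p$ on which $E_\be$ becomes a direct sum of line bundles, whose classes lie in an abelian subvariety of $\Pic_Y$ of $p$-rank $0$.
\end{itemize}
\end{Theorem}

\begin{proof}
We start with a remark. Let $Y$ be a Galois \'etale cover of order prime to $p$ of a smooth projective variety, and let $n$ be prime to $p$. The maximal abelian \'etale cover of $Y$ of exponent $n$ trivializes all line bundles killed by $n$. It is again Galois of order prime to $p$ over the original variety.

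Assume 2), and spread out all the data. Every $\bar\FF_p$-point of an abelian variety of $p$-rank $0$ has finite order prime to $p$. So the remark gives 1).

Assume 1). By \cite[Theorem~5.1~1)]{EL}, there is a Galois \'etale cover $Y\to X_\be$ of order prime to $p$ on which $E_\be$ is a direct sum of line bundles $L_j$. Spread these out. Each $L_{j,s}$ is a direct summand of an \'etale trivializable bundle, so it is torsion of order prime to $p$.

A power of $L_j$ therefore lies in the abelian variety $(\Pic^0_Y)_{\rm red}$. Let $B$ be its largest abelian subvariety of $p$-rank $0$. Proposition~\ref{order}, applied to a model over a finite field, shows that a further power of $L_j$ lies in $B$. Since $B(\bar K)$ is divisible, we can write
\[
[L_j]=b_j+c_j+c'_j,
\]
where $b_j\in B(\bar K)$, the class $c_j$ has $p$-power order, and $c'_j$ has order prime to $p$.

After a generic base change, these classes are sections of the relative Picard scheme. At each closed point, $[L_j]$, $b_j$ and $c'_j$ have order prime to $p$. So $c_j$ vanishes at all closed points, and hence $c_j=0$.

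By the remark, we can kill the $c'_j$ by enlarging $Y$. The image of $B$ in the new Picard scheme still has $p$-rank $0$. This gives 2).
\end{proof}

\begin{thebibliography}{LSt}

\bibitem[Am]{Am} E. Ambrosi, \emph{Perfect points of abelian varieties}, Compos. Math. 159 (2023); numbering as in arXiv:2103.16568.

\bibitem[An]{An} Y. Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 55--112.

\bibitem[Ba]{Ba} G. Battiston, \emph{The variation of the monodromy group in families of stratified bundles in positive characteristic}, Doc. Math. 20 (2015), 65--87.

\bibitem[Br]{Br} M. Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015), 135--153.

\bibitem[dS]{dS} J. P. dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra 317 (2007), 691--713.

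\bibitem[EL]{EL} H. Esnault, A. Langer, \emph{On a positive equicharacteristic variant of the $p$-curvature conjecture}, Doc. Math. 18 (2013), 23--50.

\bibitem[Gi1]{Gi1} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 95--101.

\bibitem[Gi2]{Gi2} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 1--31.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, AMS, 2005, 235--321.

\bibitem[LSt]{LSt} H. Lange, U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem[LP]{LP} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem[Ls]{Ls} Y. Laszlo, \emph{A non-trivial family of bundles fixed by the square of Frobenius}, C. R. Acad. Sci. Paris 333 (2001), 651--656.

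\bibitem[Ma]{Ma} A. Maier, \emph{A difference version of Nori's theorem}, arXiv:1203.1176.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Pi]{Pi} R. Pink, \emph{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004), 275--291.

\bibitem[Ro]{Ro} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II}, Algebra Number Theory 14 (2020); arXiv:1702.07142.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes II}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 731--737.

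\bibitem[Ya]{Ya} Y. Yang, \emph{The fixed point locus of the Verschiebung on $M_X(2,0)$ for genus-2 curves $X$ in characteristic 2}, arXiv:1111.5887.

\end{thebibliography}

\end{document}
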